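\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fd}{f^\Diamond}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The exact constant in the $L^2$ autoconvolution inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an exact formula for the least value of $\|f\ast f\|_2^2$ among functions on $[-1/2,1/2]$ with integral $1$. This constant is a coefficient of the Riemann map of an explicit plane domain. It is also the sum of an explicit positive series whose $n$th term is at most $6^{-n}/2$. The method applies to $k$-fold convolutions for every $k\geq2$. We find the minimizer, and show that its Fourier transform satisfies no algebraic differential equation. As a corollary, we lower the upper bounds on the size of $B_2[g]$ sets for $2\leq g\leq5$.
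\end{abstract}

\section{Introduction}

A set $A\subset[N]=\{1,\ldots,N\}$ is called a \emph{$B_2[g]$ set} if no integer can be written in more than $g$ ways as $a+b$ with $a\leq b$ in $A$. Write $R_2[g](N)$ for the greatest size of such a set, and put
\[ S(g)=\limsup_{N\to\infty}\frac{R_2[g](N)^2}{N}.\]
The case $g=1$ is that of Sidon sets, where $S(1)=1$. No other value is known. For small $g$, the successive upper bounds have been
\begin{align*}
S(g)&\leq 1.75\,(2g-1) &&\text{Green \cite{BG}}\\
&\leq 1.74217\,(2g-1) &&\text{Yu \cite{YU}}\\
&\leq 1.740463\,(2g-1) &&\text{Habsieger \& Plagne \cite{HP}}\\
&\leq (2g-1)/\mu_2^2 &&\text{White \cite{W}.}
\end{align*}
For $g\geq5$ it has been better to use the supremum norm of an autoconvolution. The estimate of Kim \& Pilanci \cite{KP} for that norm gives $S(g)\leq 4g/1.2937$.

The constant in White's bound is the subject of this paper. Let $\mathcal F$ be the set of real $f\in L^1(-1/2,1/2)$ with $\int f=1$, and let
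\[ \mu_2=\inf_{f\in\mathcal F}\|f\ast f\|_2.\]
With the added constraint $f\geq0$, finding $\mu_2$ is the $L^2$ case of Problem 35 in Green's list \cite{BGP}. The earlier estimates are
\begin{align*}
0.574575\leq\ &\mu_2^2\leq0.640733 &&\text{Martin \& O'Bryant \cite{MO}, Green \cite{BG}}\\
0.574635728\leq\ &\mu_2^2\leq0.574643711 &&\text{White \cite{W}}\\
&\mu_2^2=0.57463960\ldots\ \text{(128 digits)} &&\text{Rechnitzer \cite{R}.}
\end{align*}
Bondarenko, Ortega-Cerd\`a \& Seip \cite{BOS} recently expressed $\mu_2^2$ as an infinite product over the zeros of the Fourier transform of the minimizer. They found an asymptotic expansion for these zeros, but not their values.

Our main theorem determines $\mu_2$ in terms that do not involve the minimizer. For $y\geq0$, let $\gamma(y)\in[0,\pi/4)$ be the solution of
\begin{equation}\label{curve}
3\cos2\gamma\,\cosh2y=2+\cos^22\gamma ,
\end{equation}
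and let $D=\{x+iy: x>\gamma(|y|)\}$. We write $\HH$ for the right half-plane and $\Pi_a(t)=a/(\pi(a^2+t^2))$ for the Poisson kernel.

\begin{theorem}\label{MT}
Let $\Psi$ be the conformal map of $D$ onto $\HH$ with $\Psi(0)=0$ and $\Psi(\zeta)/\zeta\to1$ at infinity. Then
\[ \mu_2^2=\lim_{\zeta\to0}\frac{\Psi(\zeta)}{2\zeta^3}.\]
Explicitly, put $s(t)=(3\tanh t-\tanh^3t)/2$, $u_0=1$, and
\[ u_{n+1}(t)=\iint_{\R^2}\Pi_{\pi/4}(t-y)\;\Pi_{2\sech^32y}\big(3\tanh2y-2\tanh^32y-s(\tau)\big)\,u_n(\tau)s'(\tau)\,d\tau\,dy.\]
Then $0<u_n\leq6^{-n}$, and
\[ \mu_2^2=\frac14\sum_{n=0}^\infty\int_\R u_n(t)s'(t)\,dt .\]
\end{theorem}

The term $n=0$ is the trivial bound $1/2$. Stopping at $n=N$ gives a lower bound that is within $6^{-N}/10$ of the truth. Theorem~\ref{allp} below is the corresponding result for the $L^p$ norm of the Fourier transform, for every real $p>2$. It therefore covers $k$-fold convolutions as well.

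We also find the minimizer. Its integral formula is in Lemma~\ref{density}, and it has the following expansion.

\begin{theorem}\label{shape}
The infimum $\mu_2$ is attained by exactly one $\fd\in\mathcal F$. With $\alpha=(\pi^2\mu_2^2/6)^{1/4}$, we have
\[ \fd(x)=\frac{2\alpha}{\pi\sqrt{1-4x^2}}+\sum_{j=1}^\infty(-1)^{j-1}c_j(1-4x^2)^{j-1/2},\qquad |x|<1/2,\]
where $c_j>0$ and $\limsup c_j^{1/j}=1/8$. The sum over $j$ is positive on $(-1/2,1/2)$.
\end{theorem}

In particular $\fd>0$, so the constraint $f\geq0$ does not change $\mu_2$. Rechnitzer's computation uses truncated expansions of this form as an ansatz, and Theorem~\ref{shape} shows that the ansatz is exact. The value $\alpha=0.9860\ldots$ agrees with the coefficient $0.986$ that he found by curve fitting. The leading singularity of $\fd$ was obtained in \cite{BOS}, and Vergara \cite{V} proved related endpoint estimates for the nonnegative problem. The authors of \cite{BOS} also announce a new method, to appear in a later paper, which proves positivity among other things. We have not seen that work. It may overlap with ours, and we claim no priority for positivity.

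One would like a closed form for $\mu_2$ in classical constants. We have not found one, and we have not computed further decimal digits. The natural route to a closed form would be a differential equation for the extremal function, such as the one found for the $L^1$ norm of the Fourier transform in \cite{BORS}. We prove that there is none.

\begin{theorem}\label{noODE}
The Fourier transform of $\fd$ satisfies no nontrivial algebraic differential equation. Consequently $\fd$ satisfies no nontrivial linear differential equation with polynomial coefficients.
\end{theorem}

Our knowledge of $\fd$ also shows that the bound $S(g)\leq(2g-1)/\mu_2^2$ is not sharp, and by a margin that we can compute.

\begin{cor}\label{NTcor}
Let $b=\frac2\pi\sqrt{\mu_2^2/6}$. For every $g$,
\begin{equation}\label{Sineq}
\frac{2g-1}{S(g)}\geq\mu_2^2+8b^2\exp\Big(-\frac{2g}{b\,S(g)}\Big).
\end{equation}
This gives the following upper bounds on $S(g)$.
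\begin{center}
\begin{tabular}{|l|c|c|c|c|}\hline
$g$&$2$&$3$&$4$&$5$\\\hline
From \cite{W,R,KP}&$5.221$&$8.702$&$12.182$&$15.460$\\\hline
From \eqref{Sineq}&$5.17$&$8.57$&$11.97$&$15.36$\\\hline
\end{tabular}
\end{center}
\end{cor}

As in \cite{BG,W,R}, our lower bound on $\mu_2$ comes from H\"older's inequality and a dual function. The difference is that we construct the optimal pair of functions exactly. The construction was suggested by the following calculation, which the proofs do not use. Green and White observed that $\fd\ast\fd\ast\fd$ is constant on $(-1/2,1/2)$. If $\varphi$ is the Fourier transform of $\fd$, a Wronskian computation turns this into the statement that $1/(z^2\varphi^4)$ has a meromorphic primitive. That primitive has only three singular values, as does the primitive of $\sin^{-4}\zeta$. One therefore expects the two primitives to differ by a conformal change of variable, and $\Psi$ is this change of variable.

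\section{Qualitative results}

For a finite measure or integrable function $\nu$, we set $\hat\nu(z)=\int e^{2ixz}\,d\nu(x)$. Plancherel's identity then reads $\|f\|_2^2=\frac1\pi\int_\R|\hat f|^2$. Fix a real number $p>2$, and define
\[ m_p=\inf_{f\in\mathcal F}\frac1\pi\int_\R|\hat f(z)|^p\,dz,\qquad B=\int_0^\infty\sech^pt\,dt,\qquad\kappa=\frac\pi2-\frac\pi p.\]
Thus $m_4=\mu_2^2$, and $m_{2k}$ is the least squared $L^2$ norm of a $k$-fold autoconvolution. The number $1/m_p$ is the point evaluation constant of the Paley--Wiener space $PW^p$, studied in \cite{BCOS}. In this section we construct a domain $D$ for each $p$ and describe its Riemann map.

Powers of $\sin\zeta$ are taken to be positive on $(0,\pi)$. They are continued to the strip $0<\re\zeta<\pi$ and to $\{\im\zeta\geq0\}\setminus\pi\mathbb Z$. On the latter set,
\begin{equation}\label{sinq}
\sin^q\zeta=2^{-q}e^{iq(\pi/2-\zeta)}(1-\omega)^q,\qquad\omega=e^{2i\zeta}.
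\end{equation}
On these two sets respectively, define
\[ r(\zeta)=\frac1B\int_\zeta^{\pi/2}\frac{dw}{\sin^pw},\qquad\Lambda(\zeta)=i\int_0^\infty\frac{dt}{\sin^p(\zeta+it)}.\]
We have $\Lambda'=-\sin^{-p}$ and $\Lambda(\pi/2)=iB$, so $\Lambda=B(r+i)$ where both are defined. As $\zeta\to0$, both $\Lambda$ and $Br$ are asymptotic to $\zeta^{1-p}/(p-1)$. By \eqref{sinq},
\begin{equation}\label{Laminf}
\Lambda(\zeta)=\frac{2^p}{p}\,e^{i(p\zeta+(1-p)\pi/2)}F(\omega),
\end{equation}
where $F$ is analytic in the unit disc and $F(0)=1$.

\begin{lemma}\label{arg}
The function $\Lambda$ has no zeros in $\Sigma=\{x+iy:0<x<\pi/2,\ y>0\}$. For each $y>0$, a continuous branch of $\arg\Lambda(x+iy)$ increases strictly from $(1-p)\pi/2$ to $\pi/2$ as $x$ goes from $0$ to $\pi/2$.

The level set $\arg\Lambda=-\pi/2$ is the graph $x=\gamma(y)$ of a strictly increasing analytic function, with $\gamma(0+)=0$ and $\gamma(\infty)=\kappa$. Moreover, $\gamma$ is an analytic function of $e^{-2y}$ in a neighbourhood of $e^{-2y}=0$.
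\end{lemma}

\begin{proof}
The sine maps $\Sigma$ conformally onto the open first quadrant, and the tangent maps $\Sigma$ into that quadrant. Given $\zeta\in\Sigma$, define $\zeta_t\in\Sigma$ by $\sin\zeta_t=t\sin\zeta$ for $t\geq1$. Moving the path of integration for $\Lambda$ onto this curve gives
\[ q(\zeta):=\Lambda(\zeta)\sin^p\zeta=\int_1^\infty t^{-p-1}\tan\zeta_t\,dt.\]
So $q$ takes values in the open first quadrant, and we may set $\arg\Lambda=\arg q-p\arg\sin\zeta$. Since $\Lambda'/\Lambda=-1/q$,
\[ \partial_x\arg\Lambda=-\im(1/q)>0,\qquad\partial_y\arg\Lambda=-\re(1/q)<0.\]
On both vertical sides of $\Sigma$ we have $q\in i\R_{>0}$, which gives the stated boundary values of $\arg\Lambda$. As $(1-p)\pi/2<-\pi/2$, the level set is the graph of a strictly increasing analytic function.

On the base of $\Sigma$ we have $\arg\Lambda\geq0$, so $\gamma(0+)=0$. For large $y$, equation \eqref{Laminf} shows that $x=\gamma(y)$ is equivalent to
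\[ x=\kappa-p^{-1}\im\log F(e^{2ix}e^{-2y}).\]
The implicit function theorem gives the remaining claims.
\end{proof}

Set $\gamma(0)=0$, and define
\[ D=\{x+iy:x>\gamma(|y|)\},\qquad L=\{\zeta\in D:\re\zeta<\pi/2\},\qquad s(t)=\frac1B\int_0^t\sech^p\tau\,d\tau.\]
Let $\Gamma$ be the part of $\partial D$ in the open upper half-plane.

When $p=4$ we have $B=2/3$ and $r=(3\cot\zeta+\cot^3\zeta)/2$. Write
\begin{equation}\label{cot}
\cot(x+iy)=X-iY,\qquad X=\frac{\sin2x}{\cosh2y-\cos2x},\quad Y=\frac{\sinh2y}{\cosh2y-\cos2x}.
\end{equation}
On $\Gamma$ we have $\re r=0$ and $X>0$, so
\begin{equation}\label{hyp}
Y^2=1+X^2/3 .
\end{equation}
This simplifies to \eqref{curve}. So for $p=4$ the definitions of $D$ and $s$ agree with those in the introduction.

\begin{lemma}\label{rmap}
The function $r$ maps $L$ conformally onto $\HH$. As $\zeta$ runs along $\Gamma$ from $0$ to $\infty$, the point $r(\zeta)$ moves up the imaginary axis from $-i\infty$ to $-i$. On the right side of $L$ we have $r(\pi/2+it)=-is(t)$.
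\end{lemma}

\begin{proof}
On $\Gamma$ we have $r=-i(1+|\Lambda|/B)$. Here $|\Lambda|$ is strictly monotone because $\Lambda'\neq0$, and it runs from $\infty$ to $0$. The formula on the right side is immediate from the definition of $r$.

In the upper half of $L$ we have $|\arg\Lambda|<\pi/2$, so $\re r>0$. By symmetry, and since $r>0$ on $(0,\pi/2)$, we get $r(L)\subset\HH$. At every boundary point of $L$, including the two ends, $r$ tends to a point of $i\R\cup\{\infty\}$. So $r\colon L\to\HH$ is proper. Since $r'\neq0$ it is a covering map, and hence a bijection.
\end{proof}

\begin{lemma}\label{Wmap}
There is a unique conformal map $W\colon\HH\to D$ with $W(0)=0$ and $W(z)/z\to1$ at infinity. It commutes with complex conjugation, and it is analytic with $W'\neq0$ on $\overline\HH\setminus\{0\}$. As $z\to\infty$ in $\overline\HH$,
\begin{equation}\label{Winf}
W(z)=z+\kappa+O(|z|^{-1}),\qquad W'(z)=1+O(|z|^{-2}).
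\end{equation}
The function $r\circ W$ extends meromorphically to a neighbourhood of $0$, with a simple pole at $0$ whose residue $m$ is positive.
\end{lemma}

\begin{proof}
The domain $D$ is a Jordan domain on the sphere. By Carath\'eodory's theorem there is a conformal map $W\colon\HH\to D$ fixing $0$ and $\infty$, and it is unique up to a dilation of $\HH$. This uniqueness gives the symmetry. Schwarz reflection in the analytic arcs $\Gamma$ and $\overline\Gamma$ gives the claim on $i\R\setminus\{0\}$.

Inversion takes the part of $\partial D$ near $\infty$ to the arc $t\mapsto t/(i+t\gamma(1/|t|))$. By Lemma~\ref{arg}, this arc is regular and $C^\infty$ at $t=0$. The Kellogg--Warschawski theorem, in its local form, says that a conformal map extends across to such an arc as a $C^\infty$ function with nonzero derivative \cite[Theorems 3.5 and 3.6]{P}. Apply it to $1/W(1/z)$ at $0$. After a dilation we obtain \eqref{Winf} with some real constant in place of $\kappa$. That constant is $\kappa$ because $\re W(iy)\to\kappa$.

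Finally, by Lemma~\ref{rmap}, $1/(r\circ W)$ maps a small right half-disc into $\HH$, its diameter into $i\R$, and $0$ to $0$. By reflection it is analytic at $0$, with positive derivative there.
\end{proof}

\section{Useful identities}

On $\overline\HH\setminus\{0\}$ define
\[ G(z)=\Big(\frac{Bm}{z^2W'(z)}\Big)^{1/p},\qquad\varphi(z)=G(z)\sin W(z),\]
using the branch of $G$ that is positive on $(0,\infty)$. By \eqref{Winf}, $G(z)\sim(Bm)^{1/p}z^{-2/p}$ at infinity. We will show that $\varphi$ is the Fourier transform of the minimizer and that $m_p=m$.

In the first quadrant, $\varphi^q$ means $G^q\sin^qW$. At points of this quadrant where $\re W<\pi$, the chain rule gives
\begin{equation}\label{key}
(r\circ W)'(z)=-\frac{m}{z^2\varphi(z)^p}.
\end{equation}

\begin{lemma}\label{entire}
The function $\varphi$ extends to an even entire function, real on $\R$ and positive on $i\R$, with $\varphi(0)=1$ and $|\varphi(z)|\leq C(1+|z|)^{-2/p}e^{|\im z|}$.
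\end{lemma}

\begin{proof}
By Lemma~\ref{rmap}, $(r\circ W)'(iy)>0$ for $y>0$. So \eqref{key} gives $\varphi^p(iy)>0$. This means that the continuous function $\arg G(iy)+\arg\sin W(iy)$ takes values in $(2\pi/p)\mathbb Z$. By \eqref{sinq} and \eqref{Winf}, it tends to $-\pi/p+\pi/2-\kappa=0$ as $y\to\infty$. Hence it vanishes identically, and every power $\varphi^q$ is positive on the positive imaginary axis.

Since $\varphi$ commutes with conjugation, reflection in $i\R$ extends it to an even analytic function on $\C\setminus\{0\}$. By \eqref{key} and Lemma~\ref{Wmap}, $|\varphi(z)|\to1$ as $z\to0$. So $\varphi$ is entire and $\varphi(0)=1$. The growth bound follows from \eqref{Winf}.
\end{proof}

The next identity is the optimality condition for our problem; compare \cite[Theorem 3.6]{BCOS}.

\begin{lemma}\label{repro}
Every finite complex measure $\nu$ on $[-1/2,1/2]$ satisfies
\[ \frac1\pi\int_\R|\varphi|^{p-2}\varphi\,\hat\nu\,dx=m\,\hat\nu(0).\]
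\end{lemma}

\begin{proof}
The integral converges absolutely, since $|\varphi(x)|^{p-1}=O(|x|^{-2+2/p})$ and $p>2$.

Put $\lambda(\zeta)=\Lambda(\zeta)\sin^{p-1}\zeta$. By \eqref{sinq} and \eqref{Laminf}, $\lambda(\zeta+\pi)=-\lambda(\zeta)$. As $\lambda(\zeta)\to1/(p-1)$ at $0$, this function is continuous on the closed upper half-plane, and there it is $O(e^{-\im\zeta})$. On $(0,\pi)$ we have $\im\Lambda=B$. So on the whole real line, $\im\lambda=B|\sin|^{p-2}\sin$.

In the first quadrant define
\[ E(z)=B^{-1}z\,G(z)^{p-1}\lambda(W(z)).\]
Where $\re W<\pi$, this equals $z\varphi^{p-1}\cdot(r\circ W+i)$. Hence $E(z)\to m$ as $z\to0$, and $E$ is real on the positive imaginary axis. By reflection, $E$ extends to a function analytic in the upper half-plane and continuous on its closure. It satisfies
\[ \im E(x)=x|\varphi(x)|^{p-2}\varphi(x)\quad(x\in\R),\qquad E(z)=O\big(|z|^{2/p-1}e^{-\im z}\big)\quad(z\to\infty).\]
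Since $\hat\nu(z)=O(e^{|\im z|})$, the product $E\hat\nu$ tends to $0$ at infinity in the upper half-plane. Cauchy's theorem gives
\[ \mathrm{p.v.}\int_\R E(x)\hat\nu(x)\,\frac{dx}x=i\pi m\,\hat\nu(0).\]
The same holds with $\overline{\hat\nu(\bar z)}$ in place of $\hat\nu(z)$. Conjugating that identity gives
\[ \mathrm{p.v.}\int_\R\overline{E(x)}\,\hat\nu(x)\,\frac{dx}x=-i\pi m\,\hat\nu(0).\]
Subtracting the two identities proves the lemma.
\end{proof}

For $y>0$, write $\cot W(iy)=X(y)-iY(y)$. By \eqref{cot}, both $X$ and $Y$ are positive. By \eqref{Winf}, as $y\to\infty$,
\begin{equation}\label{sizes}
X(y)\asymp e^{-2y},\qquad Y(y)-1=O(e^{-2y}),\qquad\varphi(iy)\asymp y^{-2/p}e^{y}.
\end{equation}
Near $0$ we have $r(W(z))\sim m/z$, so $\cot W(z)=O(|z|^{-1/(p-1)})$. This bound is integrable along $i\R$ because $p>2$. We may therefore define, for $|\re x|<1/2$,
\[ f_p(x)=\frac2\pi\int_0^\infty\varphi(iy)X(y)\cosh(2xy)\,dy,\qquad k(x)=\frac2\pi\int_0^\infty\varphi(iy)(Y(y)-1)\sinh(2xy)\,dy.\]

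\begin{lemma}\label{density}
The restriction of $f_p$ to $(-1/2,1/2)$ is a positive member of $\mathcal F$, and its Fourier transform is $\varphi$. For $|\re x|<1/2$ and $\im x\geq0$,
\begin{equation}\label{half}
\frac2\pi\int_0^\infty\varphi(z)e^{2ixz}\,dz=f_p(x)+ik(x).
\end{equation}
\end{lemma}

\begin{proof}
Positivity is clear. Integrability follows from Tonelli's theorem and \eqref{sizes}, since $\int_{-1/2}^{1/2}\cosh(2xy)\,dx=y^{-1}\sinh y$.

Put $U=Ge^{iW}/(2i)=\varphi\cdot(1-i\cot W)/2$, so that $\varphi(z)=U(z)+\overline{U(\bar z)}$ on $\HH$. In the first quadrant, $U$ is $O(|z|^{-2/p}e^{-\im z})$ at infinity and $O(|z|^{-1/(p-1)})$ at $0$. By Jordan's lemma, we may rotate the contour up to $i\R_{>0}$ for the first summand, and down to $i\R_{<0}$ for the second. This gives
\[ \int_0^\infty\varphi(z)e^{2ixz}\,dz=i\int_0^\infty\Big(U(iy)e^{-2xy}-\overline{U(iy)}e^{2xy}\Big)\,dy,\]
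where the improper integral on the left converges locally uniformly in $x$. Since $U(iy)=\varphi(iy)(1-Y-iX)/2$, we obtain \eqref{half}.

By Lemma~\ref{entire} and the Paley--Wiener--Schwartz theorem, $\varphi$ is the transform of a distribution supported on $[-1/2,1/2]$. The real part of \eqref{half} shows that this distribution equals $f_p$ on the open interval. The difference between the two is supported on $\{\pm1/2\}$, and its transform tends to $0$ along $\R$. So the difference is zero. Finally, $\int f_p=\varphi(0)=1$.
\end{proof}

\begin{prop}\label{opt}
We have $m_p=m$, and $f_p$ is the only minimizer in $\mathcal F$.
\end{prop}

\begin{proof}
Lemma~\ref{repro} with $\nu=f_p$ gives $\frac1\pi\int|\varphi|^p=m$. For any $f\in\mathcal F$, the same lemma and H\"older's inequality give
\[ m=\frac1\pi\int_\R|\varphi|^{p-2}\varphi\hat f\leq m^{1-1/p}\Big(\frac1\pi\int_\R|\hat f|^p\Big)^{1/p}.\]
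Equality forces $\hat f=\varphi$.
\end{proof}

In particular, $\fd=f_4$. For this exponent the inequality has a remainder term.

\begin{lemma}\label{stab}
Let $\nu$ be a probability measure on $[-1/2,1/2]$ with $\nu\ast\nu\in L^2$. Then
\[ \|\nu\ast\nu\|_2^2\geq\mu_2^2+\tfrac12\|\nu\ast\nu-\fd\ast\fd\|_2^2 .\]
\end{lemma}

\begin{proof}
For $w\in\C$ and $t\in\R$ we have
\begin{align*}
|w|^4-4t^3\re w+3t^4&=(|w|^2-t^2)^2+2t^2|w-t|^2,\\
|w^2-t^2|^2&=(|w|^2-t^2)^2+4t^2(\im w)^2 .
\end{align*}
So the first expression is at least half of the second. Take $w=\hat\nu(x)$ and $t=\varphi(x)$, integrate over $\R$, and apply Lemma~\ref{repro} with $p=4$.
\end{proof}

\section{Quantitative results}

\subsection{Computing the constant}

We evaluate $m$ by Schwarz's alternating method. The domain $D$ is the union of $L$ and the half-plane $\re\zeta>\kappa$, and we know the Poisson kernel of each. For a bounded function $v$ on $\R$, define
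\begin{align*}
(\mathcal Pv)(\zeta)&=\int_\R\Pi_{\re r(\zeta)}\big(\im r(\zeta)+s(\tau)\big)\,v(\tau)s'(\tau)\,d\tau,\qquad\zeta\in L,\\
(Kv)(t)&=\int_\R\Pi_{\pi/p}(t-y)\,(\mathcal Pv)(\kappa+iy)\,dy .
\end{align*}
By Lemma~\ref{rmap}, for bounded continuous $v$ the function $\mathcal Pv$ is the bounded harmonic function on $L$ with boundary values $v(t)$ at $\pi/2+it$ and $0$ on $\partial D$.

\begin{theorem}\label{allp}
Let $p>2$ and $\Psi=W^{-1}$. The positive operator $K$ has norm at most $1-2/p$ on $L^\infty(\R)$, and
\[ m_p=\lim_{\zeta\to0}\frac{\Psi(\zeta)}{(p-1)B\,\zeta^{p-1}}=\frac1p\sum_{n=0}^\infty\int_\R(K^n1)(t)\,s'(t)\,dt.\]
\end{theorem}

\begin{proof}
By Proposition~\ref{opt} and the definition of $m$, we have $\Psi(\zeta)r(\zeta)\to m_p$ as $\zeta\to0$. This is the first formula.

By \eqref{Winf}, the function $\re(\Psi(\zeta)-\zeta)$ is bounded on $D$. Put $u(t)=\re\Psi(\pi/2+it)$, which is bounded and even. Since $\re\Psi$ vanishes on $\partial D$, we have $\re\Psi=\mathcal Pu$ on $L$. It follows that
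\begin{equation}\label{cauchy}
\Psi(\zeta)=\frac1\pi\int_\R\frac{u(\tau)s'(\tau)}{r(\zeta)+is(\tau)}\,d\tau,\qquad\zeta\in L,
\end{equation}
because the two sides have equal real parts and both tend to $0$ as $\zeta\to0$. Multiplying by $r(\zeta)$ and letting $\zeta\to0$ gives $m_p=\frac1\pi\int us'$.

Next apply Poisson's formula to the bounded harmonic function $\re\Psi(\zeta)-(\re\zeta-\kappa)$ on the half-plane $\re\zeta>\kappa$. Since $\pi/2-\kappa=\pi/p$, we obtain
\[ u=\pi/p+Ku.\]
The maximum principle gives $(\mathcal P1)(\zeta)\leq\frac2\pi\re\zeta$ on $L$, so $K1\leq2\kappa/\pi=1-2/p$. Hence $u=\frac\pi p\sum_{n\geq0}K^n1$, and the second formula follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT}]
Take $p=4$, so that $(p-1)B=2$. By \eqref{cot}, $\cot(\pi/4+iy)=\sech2y-i\tanh2y$. Therefore
\[ r(\pi/4+iy)=2\sech^32y-i(3\tanh2y-2\tanh^32y),\qquad|r(\pi/4+iy)|^2=1+3\sech^22y.\]
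This shows that $u_n=K^n1$. It remains to prove that $K1\leq1/6$.

The number $\pi\,\mathcal P1$ is the angle that the segment $[-i,i]$ subtends at the point $r$. The tangent of this angle is $2\re r/(|r|^2-1)$. Since $\sinh(\log3)=4/3$, we get
\[ \pi(\mathcal P1)(\pi/4+iy)=\arctan\big(\tfrac43\sech2y\big)=\int_{-\frac12\log3}^{\frac12\log3}\sech(2y+2t)\,dt.\]
By Fourier inversion, the convolution of $\Pi_{\pi/4}$ with $\sech2y$ is everywhere at most
\[ \frac1{2\pi}\int_\R e^{-\pi|\xi|/4}\cdot\frac\pi2\sech\frac{\pi\xi}4\,d\xi=\frac{2\log2}{\pi}.\]
Thus $K1\leq2\log2\,\log3/\pi^2=0.154\ldots<1/6$.
\end{proof}

\subsection{Computing the minimizer}

\begin{proof}[Proof of Theorem~\ref{shape}]
Take $p=4$. Existence and uniqueness were shown in Proposition~\ref{opt}. By \eqref{hyp} and \eqref{sizes}, $Y-1$ is positive and is $\asymp e^{-4y}$ for large $y$. So $\varphi(iy)(Y(y)-1)\asymp y^{-1/2}e^{-3y}$. Expanding the hyperbolic sine in the definition of $k$, we find that
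\[ k(x)=\sum_{n\geq0}k_nx^{2n+1},\qquad k_n>0,\]
with radius of convergence exactly $3/2$.

We now recover $\fd$ from $k$, by the classical inversion of the finite Hilbert transform. Let $I=[-1/2,1/2]$ and $C(x)=\int_I\fd(t)(x-t)^{-1}dt$. For $\im x>0$, the left side of \eqref{half} equals $iC(x)/\pi$. Hence the boundary values of $C$ on $(-1/2,1/2)$, from above and from below, are $\pi k\mp i\pi\fd$.

Let $\varrho(t)=1/(\pi\sqrt{1/4-t^2})$ be the arcsine density. Let $w(x)=\sqrt{x^2-1/4}$ on $\C\setminus I$, with $w\sim x$ at infinity. Then $\int_I\varrho(t)(x-t)^{-1}dt=1/w(x)$. Define
\[ Q(x)=\int_I\frac{k(x)-k(t)}{x-t}\varrho(t)\,dt,\qquad\Theta(x)=w(x)C(x)-\pi w(x)^2\int_I\frac{k(t)\varrho(t)}{x-t}\,dt.\]
The function $Q$ is analytic for $|x|<3/2$. The function $\Theta$ is analytic off $I$, and it is bounded at infinity because $k$ is odd. For $|x|<3/2$ we have $\Theta=w\cdot(C-\pi k)+\pi w^2Q$. So on $(-1/2,1/2)$ both boundary values of $\Theta$ equal
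\[ \pi\sqrt{1/4-x^2}\,\fd(x)-\pi(1/4-x^2)Q(x).\]
It follows that $\Theta$ is analytic on $\C\setminus\{\pm1/2\}$.

Cauchy transforms of finite measures are locally integrable with respect to area. So $\Theta$ has at most simple poles at $\pm1/2$. Along $\R\setminus I$ it is $O(|x\mp1/2|^{-1/2})$, so it has no poles. By Liouville's theorem $\Theta$ is a constant $\alpha$, and
\begin{equation}\label{decomp}
\fd(x)=\alpha\varrho(x)+\sqrt{1/4-x^2}\;Q(x).
\end{equation}

The odd moments of $\varrho$ vanish and the even moments are positive. Hence $Q(x)=\sum q_nx^{2n}$ with $q_n\geq k_n>0$. So $Q>0$ on $I$, and this series has radius of convergence exactly $3/2$. Re-expand it in powers of $x^2-1/4$. The new coefficients are again positive, and the new radius is exactly $9/4-1/4=2$. Since $1-4x^2=-4(x^2-1/4)$, this gives the claims about the $c_j$.

It remains to find $\alpha$. As $z\to+\infty$, the transform of the last term in \eqref{decomp} is $O(1/z)$. The transform of $\varrho$ is the Bessel function $J_0(z)=(2/\pi z)^{1/2}(\sin(z+\pi/4)+o(1))$. On the other hand, \eqref{Winf} gives
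\[ \varphi(z)=(2\mu_2^2/3)^{1/4}z^{-1/2}\big(\sin(z+\pi/4)+o(1)\big).\]
Comparing the two yields $\alpha^4=\pi^2\mu_2^2/6$.
\end{proof}

\section{Number theoretic corollaries}

The first part of the next proof is Green's energy argument \cite{BG}, stated for a limiting measure. The gain comes from the fact that the autoconvolution of this measure is bounded, whereas $\fd\ast\fd$ is not.

\begin{proof}[Proof of Corollary~\ref{NTcor}]
Write $S=S(g)$. Choose $B_2[g]$ sets $A\subset[N]$, along a sequence of $N$, with $|A|^2/N\to S$. Passing to a subsequence, we may assume that the uniform probability measures on $A/N-1/2$ converge weakly to a measure $\nu$ on $[-1/2,1/2]$.

Let $\rho_\pm(n)$ be the number of pairs $(a,a')\in A^2$ with $a\pm a'=n$. Since $\rho_+\leq2g$, the measure $\nu\ast\nu$ has a density bounded by $M=2g/S$. In particular $M\geq1/2$. Also
\[ \sum_{n\neq0}\rho_-(n)^2=\sum_n\rho_+(n)^2-|A|^2\leq(2g-1)|A|^2.\]
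Consider the step function equal to $N\rho_-(n)/|A|^2$ on $[n/N,(n+1)/N)$ for $n\neq0$, and to $0$ on $[0,1/N)$. Its squared $L^2$ norm is at most $(2g-1)N/|A|^2$. These step functions converge weakly to the measure with Fourier transform $|\hat\nu|^2$. By Plancherel's identity,
\[ \|\nu\ast\nu\|_2^2\leq(2g-1)/S .\]

Theorem~\ref{shape} gives $\fd\geq\alpha\varrho$. For $0<|x|<1$, the convolution $\varrho\ast\varrho(x)$ equals $\frac2{\pi^2}\mathbf K(\sqrt{1-x^2})$, where $\mathbf K$ is the complete elliptic integral of the first kind. We have $\mathbf K(\sqrt{1-x^2})\geq\log(4/|x|)$ by \cite[(19.9.1)]{DLMF}. Since $2\alpha^2/\pi^2=b$, it follows that
\[ \fd\ast\fd(x)\geq b\log(4/|x|),\qquad0<|x|<1.\]
Put $x_0=4e^{-M/b}$, which is less than $1$ because $M\geq1/2$ and $b<1/4$. Then
\[ \|\fd\ast\fd-\nu\ast\nu\|_2^2\geq\int_{-x_0}^{x_0}b^2\log^2\frac{x_0}{|x|}\,dx=16b^2e^{-M/b}.\]
Lemma~\ref{stab} now gives \eqref{Sineq}.

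The left side of \eqref{Sineq} decreases with $S$, and the right side increases with both $S$ and $b$. White's bound $\mu_2^2>0.574635$ gives $b>0.197$. So it suffices to check that the inequality fails at the four values of $S$ in the table, and it does:
\begin{center}
\begin{tabular}{|l|c|c|c|c|}\hline
$(g,S)$&$(2,5.17)$&$(3,8.57)$&$(4,11.97)$&$(5,15.36)$\\\hline
Left side is less than&$0.58028$&$0.58344$&$0.58480$&$0.58594$\\\hline
Right side is more than&$0.58074$&$0.58351$&$0.58507$&$0.58603$\\\hline
\end{tabular}
\end{center}
\end{proof}

\section{Appendix: The minimizer has no differential equation}

Here we prove Theorem~\ref{noODE}, so $p=4$ throughout. The proof rests on the functional equation \eqref{horn} below. Equations of this type relate the Fatou coordinates of a parabolic germ (see \cite{DS}), and their use as an obstruction to differential equations follows ideas of \'Ecalle \cite{E}. The argument below does not rely on that theory.

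Suppose that $\varphi$ is differentially algebraic. This property is preserved by field operations, integration, composition and local inversion \cite{Ru}. So by \eqref{key}, the functions $r\circ W$, $W$ and $\Psi$ are differentially algebraic too.

Let $\mathcal A=\C[y_0,y_1,\ldots]$, and for $P\in\mathcal A$ write $P[\Psi]=P(\Psi,\Psi',\ldots)$. The field $\C(\Psi,\Psi',\ldots)$ has finite transcendence degree over $\C$. Hence the ideal $\mathcal I=\{P:P[\Psi]=0\}$ is nonzero.

\medskip\noindent\emph{Step 1: a functional equation.}
By Lemma~\ref{arg} and symmetry, $r$ omits the segment $[-i,i]$ on the strip $0<\re\zeta<\pi/2$. So \eqref{cauchy} continues $\Psi$ to this strip, with bounded real part. Since $u$ is even, \eqref{cauchy} also shows that $\Psi$ is an odd function of $r$ there.

Now $\re(\Psi(\zeta)-\zeta)$ is bounded on all of $\HH$. Therefore each derivative of $\Psi$ is bounded on $\re\zeta\geq\pi/8$, and $\Psi$ grows at most linearly there. The same holds on $\re\zeta\leq3\pi/8$ for the function
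\[ \Psi^*(\zeta)=-\Psi(\pi/2-\zeta).\]
Let $\mathcal I^*=\{P:P[\Psi^*]=0\}$.

In terms of $\omega=e^{2i\zeta}$ we have
\[ r+i=\frac{2i\,\omega^2(3-\omega)}{(1-\omega)^3}.\]
This rational function has a double zero at $0$. It is therefore preserved by an analytic germ $\omega\mapsto-\theta(\omega)$, where $\theta(\omega)=\omega+\frac83\omega^2+\cdots$. The germ $\theta$ is not a M\"obius map. If it were, then $-\theta$ would fix the double zero $0$, the simple zero $3$ and the pole $1$, and so would be the identity.

Let $\mathcal G$ be the group of formal series $\tau(\omega)=\omega+O(\omega^2)$ under composition, and put $\delta_\tau=\frac1{2i}\log(\tau(\omega)/\omega)$. Take $\zeta$ near the ray $\pi/4+iy$ with $y$ large, and set $\zeta'=\pi/2-\zeta-\delta_\theta(\omega)$. Then $e^{-2i\zeta'}=-\theta(\omega)$, so $r(\zeta')=-r(\zeta)$ and $\Psi(\zeta')=-\Psi(\zeta)$. That is,
\begin{equation}\label{horn}
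\Psi(\zeta)=\Psi^*\big(\zeta+\delta_\theta(\omega)\big).
\end{equation}

\medskip\noindent\emph{Step 2: a group of symmetries.}
Give $\mathcal A[[\omega]]$ the derivation $\partial$ with $\partial y_j=y_{j+1}$ and $\partial\omega=2i\omega$. For $\tau\in\mathcal G$, let $\tau^\#$ be the continuous $\C[[\omega]]$-algebra map that commutes with $\partial$ and sends $y_0$ to $\sum_jy_j\delta_\tau^j/j!$. This is the formal substitution $y(\zeta)\mapsto y(\zeta+\delta_\tau)$, so $\tau\mapsto\tau^\#$ respects composition. For $P\in\mathcal A$, write $\tau^\#P=\sum_kP_{\tau,k}\,\omega^k$, where $P_{\tau,0}=P$.

Let $\mathcal H$ be the set of $\tau$ for which $\tau^\#$ maps $\mathcal I[[\omega]]$ into itself. It is closed under composition. It is closed under inversion because $(\tau^\#)^{-1}=\sum_n(\mathrm{id}-\tau^\#)^n$. It is also closed under the rescalings $\tau(\omega)\mapsto\tau(c\omega)/c$, since these multiply $P_{\tau,k}$ by $c^k$.

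We claim that $\theta\in\mathcal H$. Let $P\in\mathcal I$. By \eqref{horn} and Taylor's formula, there is an $N$ such that for each $n$,
\[ 0=\sum_{k\leq n}P_{\theta,k}[\Psi^*](\zeta)\,\omega^k+O\big(y^N|\omega|^{n+1}\big),\qquad\zeta=\pi/4+iy,\quad y\to+\infty.\]
Suppose that $P_{\theta,k}\in\mathcal I^*$ for all $k<n$. Then $P_{\theta,n}[\Psi^*]$ is $O(y^Ne^{-2y})$ on this ray. This function is analytic and polynomially bounded on the half-plane $\re\zeta\leq\pi/4$. Its logarithmic integral over the boundary line is $-\infty$, so it vanishes identically. By induction, $P_{\theta,k}\in\mathcal I^*$ for every $k$.

The case $k=0$ gives $\mathcal I\subset\mathcal I^*$. The involution $y_j\mapsto(-1)^{j+1}y_j$ exchanges these two ideals, so they are equal. This proves the claim.

\medskip\noindent\emph{Step 3: the contradiction.}
Say that $\tau$ has \emph{order} $k$ if $\tau=\omega+c\omega^{k+1}+\cdots$ with $c\neq0$. Choose a nonzero $P\in\mathcal I$ of least total degree. Then some $\partial P/\partial y_j$ is not in $\mathcal I$, so the linear equation
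\[ \sum_j\frac{\partial P}{\partial y_j}[\Psi]\;v^{(j)}=0\]
is nontrivial. If $\tau\in\mathcal H$ has order $k$, then the relation $P_{\tau,k}[\Psi]=0$ says that $v=e^{2ik\zeta}\Psi'$ solves this equation. These functions are linearly independent for distinct $k$. So only finitely many orders occur in $\mathcal H$.

The commutator of two series of distinct orders $k$ and $l$ has order $k+l$. It follows that only one order occurs in $\mathcal H$, namely the order $1$ of $\theta$. The elements $\theta\circ\theta$ and $\theta(2\omega)/2$ of $\mathcal H$ have the same $\omega^2$ coefficient, so they must be equal.

Write $\theta=\sum t_n\omega^n$. For each $n\geq3$, this equality expresses $(2^{n-1}-2)t_n$ in terms of $t_2,\ldots,t_{n-1}$. So it has only one solution with the given $t_2$. The M\"obius map $\omega/(1-t_2\omega)$ is a solution, and hence equals $\theta$. This contradicts Step 1, and proves the first assertion of Theorem~\ref{noODE}.

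For the second assertion, suppose that a nonzero linear differential operator with polynomial coefficients annihilates $\fd$ on $(-1/2,1/2)$. After multiplication by a high power of $1-4x^2$, it annihilates $\fd$ as a distribution on $\R$. Taking Fourier transforms gives a nontrivial linear differential equation for $\varphi$ with polynomial coefficients, which we have just excluded. \qed

\end{document}
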